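# The dimension of the basic locus at Iwahori level for split classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for odd $g$ the supersingular locus of the Siegel modular variety with Iwahori level structure has dimension $g(g-1)/2$. This settles the case left open by Görtz and Yu. More generally, we compute the dimension of the basic affine Deligne–Lusztig variety $X(\mu,b)$ at Iwahori level for every minuscule coweight of every split classical group.

## 1. Introduction

Let $G$ be a split reductive group over a nonarchimedean local field. Let $\breve G$ be its group of points over the completed maximal unramified extension, with Frobenius $\sigma$, Iwahori subgroup $I$ and Iwahori–Weyl group $\widetilde W$. For a coweight $\mu$, let $\tau$ be the length zero element of the admissible set $\operatorname{Adm}(\mu)$, and let $b$ be a lift of $\tau$. Thus $b$ is basic. Put
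$$X_w(b)=\{hI: h^{-1}b\sigma(h)\in IwI\},\qquad X(\mu,b)=\bigcup_{w\in \operatorname{Adm}(\mu)}X_w(b).$$
These varieties uniformize basic loci of Shimura varieties [RZ, Zh]. In particular, for $\mathrm{GSp}_{2g}$ and $\mu=(1^g,0^g)$, the dimension of $X(\mu,b)$ is that of the supersingular locus $\mathcal S_I$ in the Siegel modular variety with Iwahori level structure.

**Previous results.** At hyperspecial level the dimension is known [GHKR, Vi, Zh]. At Iwahori level, Görtz and Yu [GY, Theorem 1.1] proved that $\dim\mathcal S_I=g^2/2$ for even $g$, and that
$$\frac{g(g-1)}2\le \dim \mathcal S_I\le \frac{g^2-1}{2}\qquad\text{for odd } g.$$
He and Yu [HY] found a formula for sufficiently regular $\mu$, a hypothesis that excludes minuscule coweights. Other work treats the fully Hodge–Newton decomposable cases [GHN1], the cases of extremal dimension [GHR], and the geometry in depth less than two [SV]. Shimada [Sh, §1] noted in 2026 that the dimension of the basic locus at Iwahori level is unknown in general, and that he knew of no conjectural formula.

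**Theorem A.** *If $g$ is odd, then $\dim\mathcal S_I=g(g-1)/2$.*

**Theorem B.** *Let $G$ be split with irreducible classical root system, and let $\mu$ be minuscule and noncentral. Then $\dim X(\mu,b)$ is given by the following table.*

| Type | $\mu$ | $\dim X(\mu,b)$ |
|---|---|---|
| $A_{n-1}$ | $\omega_k^\vee$ or $\omega_{n-k}^\vee$, with $k\le n/2$ | $\frac12\big((n-1)(k-1)+\gcd(n,k)-1\big)$ |
| $C_g$ | $\omega_g^\vee$ | $g^2/2$ for even $g$; $\ g(g-1)/2$ for odd $g$ |
| $D_g$, $g\ge3$ | $\omega_{g-1}^\vee$ or $\omega_g^\vee$ | $g(g-2)/2$ for even $g$; $\ g(g-3)/2$ for odd $g$ |
| $B_n$, $n\ge2$ | $\omega_1^\vee$ | $2n-2$ |
| $D_n$, $n\ge4$ | $\omega_1^\vee$ | $2n-4$ |

The dimension depends only on the adjoint group and is additive in products, so this covers all split classical groups. Apart from special cases covered by the works above, the first row, the odd case of the second row, and the third row are new. The last two rows follow quickly from [GHN1] and [Sm2].

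**Method.** We start from the idea of Kottwitz–Rapoport [KR] and Smithling [Sm1, Sm2] that admissibility, which is defined by the Bruhat order, can be tested at the vertices of an alcove. This turns it into a condition on lattice chains, with an additional parity condition in type $D$. We can then treat all $w\in\operatorname{Adm}(\mu)$ at once.

A theorem of He replaces Frobenius by a linear operator. We then remove one hyperbolic summand at a time, using the Iwasawa decomposition as in [KL, GHKR]. For odd $g$, parity forces one extra equation at each step. In type $D$ admissibility need not survive the removal, so the induction also counts the failures of Smithling's parity condition.

## 2. Results used

**(I) Admissibility and permissibility** [KR, Sm1, Sm2]. *Let $\mu$ be minuscule in a split classical group. Then $w\in\operatorname{Adm}(\mu)$ if and only if $w\equiv t^\mu$ modulo the affine Weyl group and $w(z)-z\in\operatorname{Conv}(W\mu)$ for every vertex $z$ of the base alcove.*

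For $\mathrm{GL}_n$ and $\mathrm{GSp}_{2g}$, with $\mu$ having entries $0$ and $1$, the vertex condition says that $t\Lambda_i\subset w\Lambda_i\subset\Lambda_i$ for all $i$. Here $\Lambda$ is the standard lattice chain and $t$ is a uniformizer.

**(II) Linearization.** The dimension of $X_w(b)$ does not depend on the local field, since it is computed by Deligne–Lusztig reduction; see [He1] and [GHN2, §3.1]. Let $F=\mathbb C((t))$. For $\gamma\in G(F)$ put
$$Y_w(\gamma)=\{hI\in G(F)/I:h^{-1}\gamma h\in IwI\},\qquad Y(\mu,\gamma)=\bigcup_{w\in\operatorname{Adm}(\mu)}Y_w(\gamma).$$
We use the following case of [He2, Theorem 1.1].

*If $\gamma\in I\tau I$ is regular semisimple, then $Y_w(\gamma)\neq\emptyset$ if and only if $X_w(b)\ne\emptyset$. In that case $\dim Y_w(\gamma)-\dim X_w(b)$ is independent of $w$.*

Since $\dim X_\tau(b)=0$, it follows that
$$\dim X(\mu,b)=\dim Y(\mu,\gamma)-\dim Y_\tau(\gamma)\le \dim Y(\mu,\gamma).\tag{1}$$

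**(III) Affine Springer fibers** [KL, Be]. *Let $x\in\mathfrak{gl}_n(F)$ be regular semisimple and topologically nilpotent, and suppose its characteristic polynomial has $d$ irreducible factors. Then the variety of $x$-stable complete periodic lattice chains has dimension $\frac12(\operatorname{val}\operatorname{disc}x-n+d)$.*

## 3. Type $A$

By duality we may take $G=\mathrm{GL}_n$ and $\mu=(1^k,0^{n-k})$ with $k\le n/2$. Put $d=\gcd(n,k)$. Extend the standard basis of $V=F^n$ by $v_{i-n}=tv_i$. Define $\gamma v_i=c_iv_{i-k}$, with general constants $c_i=c_{i+n}\in\mathbb C^\times$. The characteristic polynomial of $\gamma$ is
$$\prod_{j=1}^d\big(T^{n/d}-a_jt^{k/d}\big),\tag{2}$$
with distinct $a_j\in\mathbb C^\times$.

A chain in $Y_\tau(\gamma)$ satisfies $\gamma L_i=L_{i-k}$. Its lattices are therefore stable under $\gamma^{n/d}t^{-k/d}$, and under $\gamma^rt^s$ where $rk+sn=d$. These two elements generate the maximal order of $F[\gamma]$. So there are only countably many such chains, and (1) is an equality.

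Put $x=\gamma$ and $y=t\gamma^{-1}$. By (I), $Y(\mu,\gamma)$ is the variety of chains stable under both $x$ and $y$. All differences of eigenvalues of $x$ have valuation $k/n$. By (III), the chains stable under $x$ alone form a variety of dimension
$$D(n,k)=\tfrac12\big(k(n-1)-n+d\big).$$
This is the number in Theorem B, so the upper bound follows.

For the lower bound, first suppose $n>2k$ and put $t'=tx^{-2}$. Then $V$ has dimension $n-2k$ over $\mathbb C((t'))$. Over this field, the characteristic polynomial of $x$ is (2) with $(n,t)$ replaced by $(n-2k,t')$. Hence the $x$-stable complete chains of $\mathbb C[[t']]$-lattices
$$L_0\subset\dots\subset L_{n-2k}=t'^{-1}L_0$$
form a variety of dimension $D(n-2k,k)$. These lattices are also stable under $t=t'x^2$ and $y=t'x$. Now choose arbitrary complete flags in the two $k$-dimensional steps of
$$L_{n-2k}\subset x^{-1}L_{n-2k}\subset x^{-2}L_{n-2k}=t^{-1}L_0.$$
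Both steps are killed by $x$ and $y$. We obtain a subvariety of $Y(\mu,\gamma)$ of dimension $D(n-2k,k)+k(k-1)=D(n,k)$.

If $n=2k$, make the same choice of two flags starting from $L_0=\Lambda_0$. This gives dimension $k(k-1)=D(2k,k)$. ∎

## 4. Symplectic and orthogonal chains

In §§4–6, $G$ is $\mathrm{GSp}_{2g}$ or $\mathrm{GSO}_{2g}$, and we put $\epsilon=-1$ or $\epsilon=1$ respectively. The coweight is $\omega_g^\vee$ in the symplectic case and a spin coweight in the orthogonal case. An outer automorphism exchanges the two spin coweights, so it suffices to treat either one.

### 4.1. Notation and the choice of $\gamma$

Let $V=F^{2g}$ carry the split $\epsilon$-symmetric form $\langle\ ,\ \rangle$, and put $(v,v')=\operatorname{Res}\langle v,v'\rangle\,dt$. From now on, a *chain* is an increasing sequence of lattices with
$$\dim L_i/L_{i-1}=1,\qquad L_{i-2g}=tL_i,\qquad L_i^\vee=L_{-i}.$$
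Every chain has an adapted basis $(v_i)_{i\in\mathbb Z}$. This means that $v_i$ generates $L_i/L_{i-1}$, that $v_{i-2g}=tv_i$, and that $(v_i,v_j)\neq0$ exactly when $i+j=1$. The *level* of an integer $i$ is the $h\in\{1,\dots,g\}$ with $i\equiv h$ or $i\equiv1-h\pmod{2g}$.

For the standard chain $\Lambda$, normalize $(v_i,v_{1-i})=1$ for $1\le i\le g$. Define $\gamma v_i=c_iv_{i-g}$, with general constants subject to $c_i=c_{i+2g}$ and $c_ic_{1-i}=\epsilon$. If $\epsilon=1$ and $g$ is odd, compose this map with the reflection exchanging $v_0$ and $v_1$. In every case $\gamma\in G(F)$ has multiplier $t$ and lifts $\tau$. Write $x=\gamma$, and let $y=x^*=tx^{-1}$ be its adjoint.

Grouping the planes $Fv_i+Fv_{i+g}$ gives an $x$-stable decomposition
$$V=V_0\perp(P_1\oplus Q_1)\perp(P_2\oplus Q_2)\perp\cdots.\tag{3}$$
Here $P_j$ and $Q_j$ are dual isotropic planes, and $y=a_jx$ on $Q_j$, where the $a_j\in\mathbb C^\times$ are general. If $g$ is even, then $V_0=0$. If $g$ is odd, then $V_0$ is the space obtained by the same construction for $g=1$ (symplectic) or $g=3$ (orthogonal).

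Taking one from each pair $\lambda,t/\lambda$, the eigenvalues on $V_0$ are $\sqrt{-t}$ in the symplectic case and $\sqrt t,-\sqrt t,\sqrt{-t}$ in the orthogonal case. Hence $\gamma$ is regular semisimple in $G$.

Let $\mathcal Y(V)$ be the variety of chains stable under $x$. By duality they are also stable under $y$. By (I), the part of $Y(\mu,\gamma)$ in the neutral component of $G(F)/I$ embeds in $\mathcal Y(V)$. The parts in the other components are isomorphic to it, because conjugation by length zero elements preserves $\operatorname{Adm}(\mu)$.

### 4.2. Cuts in the orthogonal case

Let $\epsilon=1$. In this subsection, $x$ is any similitude that preserves a chain $L$ and has multiplier of valuation one, and $y=x^*$.

For $0\le i\le g$, the space $W_i=L_i/L_{-i}$ carries the nondegenerate form $(\ ,\ )$. The subspaces $xW_i$ and $yW_i$ are isotropic and have the same dimension. We call $i$ a *cut* if they are Lagrangian. In that case $xW_i=\ker y$ and $yW_i=\ker x$. The *parity* of the cut is $\dim(xW_i\cap yW_i)\bmod2$.

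Both $0$ and $g$ are cuts. Let $c(L)$ be the number of parity changes in the increasing sequence of cuts. We use three facts.

**(C1)** In an irreducible family of such $x$, being a cut is an open condition, and the parity is constant on this open set.

Indeed, rank is lower semicontinuous, and the intersection dimension of two Lagrangians has constant parity in a connected family. In particular, cuts and parities depend only on the Iwahori double coset of $x$. By the Bruhat decomposition, we may compute them assuming that $x$ is monomial in an adapted basis.

**(C2)** For monomial $x$, the index $i$ is a cut if and only if $x$ preserves the $F$-span of the $v_j$ of level at most $i$. The cut is even if and only if $x$ is a proper similitude of that span.

To see this, note that the sum of the ranks of $x$ and $y$ on $W_i$ counts the $j\in(-i,i]$ for which $xv_j$ has level at most $i$. At a cut, the signed permutation underlying $x$ carries the coordinate Lagrangian complementary to $yW_i$ onto $xW_i$. So its number of sign changes is congruent to $\dim(xW_i\cap yW_i)$ modulo $2$.

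**(C3)** Replace $L_i$ by $L_{i+g}$ and the form by $t\langle\ ,\ \rangle$. This reverses the order of the levels and, by (C2), replaces each cut $i$ by $g-i$. If $x$ is proper, the parities and $c(L)$ are unchanged.

The next lemma is a form of Smithling's spin condition. Its second part uses the averaging of displacement vectors from [Sm2, §4].

**Lemma 1.** *Let $x\in IwI$ preserve $\Lambda$, where $w\equiv t^\mu$ modulo the affine Weyl group.*

1. *If $w$ is admissible, then every cut is even.*
2. *If $0$ and $g$ are the only cuts, then $w$ is admissible.*

*Proof.* For $t^{\mu'}$ with $\mu'\in W\mu$, every index is an even cut. Part 1 follows by applying (C1) to the closure of $It^{\mu'}I$.

For part 2 we check (I). Modulo the center, $W\mu$ consists of the vectors in $\{\pm\frac12\}^g$ whose number of minus signs has a prescribed parity.

Since $1$ and $g-1$ are not cuts, $x$ and $y$ kill $\Lambda_1/\Lambda_{-1}$ and $\Lambda_{g+1}/\Lambda_{g-1}$. So they preserve the lattices of all four hyperspecial vertices. The displacement at each of these vertices is a spin coweight congruent to $\mu$, and therefore lies in $W\mu$.

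At the vertex $((\frac12)^i,0^{g-i})$, the displacement is the average of the displacements of $\Lambda_i$ and $\Lambda_{-i}$. Its coordinates therefore lie in $\{0,\pm\frac12\}$. The zero coordinates correspond to the levels that $w$ moves across $i$. Their number is even, and it is positive by (C2). Such a vector is the midpoint of two elements of $W\mu$. ∎

### 4.3. Lower bounds

Here we work over $\overline{\mathbb F}_q((t))$ with $q$ odd, where §4.2 applies unchanged. Define $b$ in the same way as $\gamma$, with $c_i=\pm1$, and put $\Phi=b\sigma$. Then $\Phi\Lambda_i=\Lambda_{i-g}$ for $i\notin g\mathbb Z$.

In the symplectic case, every $\Phi$-stable chain belongs to $X(\mu,b)$ by (I). In the orthogonal case, the same holds for a $\Phi$-stable chain in the neutral component whose only cuts are $0$ and $g$. Below, orthogonal flags and Lagrangians are taken in the component of the standard one.

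**The case $g=2m$.** Fix $L_{\pm m}=\Lambda_{\pm m}$, and choose self-dual complete flags in $\Lambda_m/\Lambda_{-m}$ and $\Lambda_{3m}/\Lambda_m$. The operator $\Phi$ kills both quotients. So the chain is stable and, by (C3), has no intermediate cut. The family has dimension $2m^2$ in the symplectic case and $2m(m-1)$ in the orthogonal case, as required.

**The case $g=2m+1\ge3$.** Fix $L_{\pm m}=\Lambda_{\pm m}$, and choose:

- a self-dual complete flag in $\Lambda_m/\Lambda_{-m}$;
- a Lagrangian $L_g/\Lambda_{m+1}$ in the $2m$-dimensional space $\Lambda_{g+m}/\Lambda_{m+1}$;
- a complete flag in the $(m+1)$-dimensional space $L_g/\Lambda_m$.

The resulting chain is stable, because
$$\Phi\Lambda_m\subset\Lambda_{-m},\qquad \Phi L_g\subset\Lambda_m,\qquad \Phi\Lambda_{2g-m}=\Lambda_{m+1}\subset L_g.$$
In the symplectic case the family has dimension $m^2+2\binom{m+1}2=g(g-1)/2$.

In the orthogonal case we also require $\Lambda_{m+1}\subset L_{g-1}$. For $i\le m$, the operator $\Phi$ kills $W_i$. For $m<i<g$, its rank on $L_{2g-i}/L_i$ is at most one, and is zero when $i=g-1$. So there is no intermediate cut. The family has dimension
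$$m(m-1)+\binom m2+\binom{m+1}2-1=\frac{g(g-3)}2.$$

### 4.4. The upper bound for even $g$

Suppose that $w\in\operatorname{Adm}(\mu)$ and $Y_w(\gamma)\ne\emptyset$. Since $x$ and $y$ are topologically nilpotent, they kill every quotient $L_i/L_{i-1}$ of a stable chain. Hence the permutation of the $2g$ coordinate lines induced by $w$ has no fixed point.

If $\ell(w)=\ell(t^\mu)-e$, then $w$ is a translation times $e$ reflections. Each reflection moves at most four lines, so $e\ge g/2$. Now $\dim X_w(b)\le\ell(w)$ and $\ell(t^\mu)=g(g-\epsilon)/2$. This gives the upper bounds $g^2/2$ and $g(g-2)/2$.

## 5. Removing a hyperbolic summand

Assume that $g$ is odd. Using one summand of (3), write $V=P\oplus V'\oplus Q$, with $y=ax$ on $Q$ and $a^2\ne1$. Put $g'=g-2$.

Let $N$ be the unipotent radical of the stabilizer of $P$ in the isometry group. By the Iwasawa decomposition, every chain has the form
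$$L=uL^0,\qquad u\in N(F),\qquad L^0=L^P\oplus L'\oplus L^Q.$$
Here $L^0$ is the associated graded chain of $L$ for the filtration $P\subset P^\perp\subset V$. If $L$ is stable, then so is $L^0$.

At each index exactly one of the three summands jumps. We keep the indexing of $L$ for $L'$. After deleting repetitions, $L'$ is a point of $\mathcal Y(V')$.

The plane $Q$ is a line over $\mathbb C((x))$. So there are only countably many possibilities for the indexed chain $L^Q$, and it determines $L^P$ by duality. We fix $L^Q$ and bound the dimension of the fiber $\mathcal F$ of $L\mapsto L'$.

### 5.1. Coordinates on the fiber

The indices where $L^Q$ jumps form an increasing sequence $(q_j)$ with $q_{j+2}=q_j+2g$. The jumps of $L^P$ are at the indices $1-q_j$. Hence the $q_j$ have two distinct levels $h_0<h_1$. Number them so that
$$q_0\in\{h_0,\,1-h_0\},\qquad q_1\in\{h_1,\,2g+1-h_1\}.$$
Choose generators $e_j\in Q$ of these jumps with $xe_j=e_{j-1}$, and put $M_j=L'_{q_j}$. Evaluation at $e_0$ and $e_1$ identifies the $F$-linear maps $Q\to V'$ that preserve $L^0$ with
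$$H=M_0\oplus M_1.$$

For an $F$-linear map $\theta:Q\to P$, put $\theta_{j,k}=(\theta e_j,e_k)$. Then $\theta_{j-2,k+2}=\theta_{j,k}$. Call $\theta$ *integral* if it preserves $L^0$, that is, if $\theta_{j,k}=0$ whenever $q_j+q_k\le0$. Since $q_0+q_{-1}\le0<q_0+q_1$, this means
$$\theta_{j,k}=0\ \text{ for } j+k<0,\qquad \theta_{0,0}=0\ \text{ if }q_0\le0,\qquad \theta_{1,-1}=0\ \text{ if }q_1\le g.\tag{4}$$

Let $uL^0\in\mathcal F$. Then $\tilde x=u^{-1}xu$ and $\tilde y=\tilde x^*$ preserve $L^0$. Let $\varphi$, $\alpha$, $\eta$ be the components $Q\to V'$ of $u$, $\tilde x$, $\tilde y$ respectively. Let $\beta$ be the component $Q\to P$ of $\tilde x$. Write $\alpha_j=\alpha e_j$ and $\eta_j=\eta e_j$. Then $\alpha,\eta\in H$, the map $\beta$ is integral, and
$$\alpha=A\varphi,\qquad\text{where } A\varphi=x\varphi-\varphi x.$$
The operator $A$ preserves $H$ and has $4g'$ eigenvalues, each of valuation $\frac12$. Therefore
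$$\dim H/AH=2g',\tag{5}$$
and $\alpha$ defines a map $\mathcal F\to H/AH$.

The relation $\tilde y\tilde x=t$ gives $\eta_{j-1}=-y\alpha_j$. So $\alpha$ lies in the subspace
$$E=\{(\alpha_0,\alpha_1)\in H:\ y\alpha_0\in M_{-1},\ y\alpha_1\in M_0\}.$$
Since $\tilde xQ$ is isotropic, $(\alpha_j,\alpha_k)+\beta_{j,k-1}+\epsilon\beta_{k,j-1}=0$ for all $j,k$. Together with (4), this gives
$$(\alpha_0,\alpha_1)+\beta_{0,0}+\epsilon\beta_{1,-1}=0,\qquad(\alpha_0,\alpha_0)=0,\qquad(\alpha_1,t\alpha_1)=0.\tag{6}$$

**Lemma 2.** *If $E=H$, then $(\alpha_0,\alpha_1)$ does not vanish identically on $H$.*

*Proof.* If $E=H$, then $yM_1\subset M_0$ and $yM_0\subset M_{-1}$. Each $M_j/yM_j$ has dimension $g'$, while $M_1/M_{-1}$ has dimension $2g'$. Hence $\dim M_1/M_0=g'$, which is odd.

Since $q_0+q_1>0$, we have $M_0^\vee\subset M_1$. If the pairing vanished, we would have $M_1=M_0^\vee$. But the relative index of $M_0=L'_{q_0}$ and $M_0^\vee=L'_{-q_0}$ is even. ∎

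**Lemma 3.**

1. *In the symplectic case, the fibers of $\mathcal F\to H/AH$ have dimension at most $2$ if $q_0\le0$ and $q_1\le g$. Otherwise they have dimension at most $1$.*
2. *In the orthogonal case, let $Z\subset\mathcal F$ be constructible. Suppose that the pairs $(\alpha,\beta_{0,0})$, for all $u$ with $uL^0\in Z$, lie in a subvariety of codimension at least $r$ in $H\times\mathbb C$, defined in a finite-dimensional quotient. Then $\dim Z\le2g'+1-r$.*

*Proof.* Let $N_0\subset N(F)$ be the stabilizer of $L^0$. The map $\varphi:N_0\to H$ is surjective. So two points with the same image in $H/AH$ have representatives with the same $\varphi$. These differ by a factor $1+\theta$, where $\theta:Q\to P$ satisfies $\theta_{j,k}=-\epsilon\theta_{k,j}$. The two points coincide exactly when $\theta$ is integral.

The two values of $\beta$ differ by the integral map $x\theta-\theta x$, whose entries are $a\theta_{j,k-1}-\theta_{j-1,k}$. For $j+k\le-2$, applying (4) twice gives
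$$a^2\theta_{j,k}=\theta_{j-2,k+2}=\theta_{j,k},$$
so $\theta_{j,k}=0$. Thus $\theta$ is determined modulo integral maps by $\theta_{0,-1}$, together with $\theta_{0,0}$ if $q_0\le0$ and $\theta_{1,-1}$ if $q_1\le g$.

The differences of $\beta_{0,0}$ and $\beta_{1,-1}$ are $(a+\epsilon)\theta_{0,-1}$ and $-(\epsilon a+1)\theta_{0,-1}$. By (4), $\theta_{0,-1}=0$ if $q_0\le0$ or $q_1\le g$. This proves part 1.

In the orthogonal case, antisymmetry gives $\theta_{0,0}=\theta_{1,-1}=0$. So $\varphi$ and $\beta_{0,0}$ determine the point. Take $s$ large, and let $N_s\subset N_0$ be the subgroup where $\varphi\in t^sH$. The inverse image of $Z$ in $N(F)/N_s$ has dimension $\dim Z+\dim H/t^sH$. The map $(\alpha,\beta_{0,0})$ sends it injectively to $H/t^sAH\times\mathbb C$. Part 2 now follows from (5). ∎

### 5.2. Proof of Theorem A

Let $\epsilon=-1$. We claim that $\dim\mathcal F\le2g'+1$.

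If $q_0>0$ or $q_1>g$, this follows from (5) and Lemma 3.

Otherwise (4) and (6) force $(\alpha_0,\alpha_1)=0$. By Lemma 2, this equation and the condition $\alpha\in E$ define a proper subvariety of $H$. So the image of $\mathcal F$ in $H/AH$ has dimension at most $2g'-1$. Its fibers have dimension at most $2$, which proves the claim.

We conclude that
$$\dim\mathcal Y(V)\le\dim\mathcal Y(V')+2g-3.$$
For $g=1$, the space $V$ is a line over $\mathbb C((x))$, so $\dim\mathcal Y(V)=0$. Since $\binom g2-\binom{g-2}2=2g-3$, induction gives $\dim\mathcal Y(V)\le\binom g2$. Now (1) and §4.3 prove Theorem A. ∎

For $g\ge3$, the lattice $L_0$ varies in the family of §4.3. So that family gives components of maximal dimension different from the flag varieties of $\mathrm{SL}_g$ found in [GY], which lie over superspecial points.

## 6. The spin coweight for odd $g$

Let $\epsilon=1$. By (1), Lemma 1 and §4.3, the third row of Theorem B follows from the case $c=0$ of the next proposition.

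**Proposition 4.** *For odd $g\ge3$ and $c\ge0$,*
$$\dim\{L\in\mathcal Y(V):c(L)\le c\}\le\frac{g(g-3)}2+\frac c2.$$

The similitude $x$ is proper on each summand of (3). In particular, $c(L)$ is always even.

### 6.1. The case $g=3$

Choose the isomorphism $\mathrm{PGSO}_6\cong\mathrm{PGL}_4$ so that $\gamma$ is represented by a matrix $\Pi$ with $\Pi^4\in\mathbb C^\times t$. A stable lattice that is self-dual for $\langle\ ,\ \rangle$ or $t\langle\ ,\ \rangle$ gives a vertex of the building that $\gamma$ displaces by a spin coweight. The corresponding lattice in $F^4$ is $\Pi$-stable, so it is a fractional ideal of $F(\Pi)$. There are finitely many such vertices. In particular, there are finitely many choices for $L_0$ and $L_3$.

The operators $x$ and $y$ cannot both kill $L_3/L_0$, since the cut $3$ would then be odd. The complete flags in $\mathbb C^3$ stable under a nonzero nilpotent operator form a variety of dimension at most one. Thus $\dim\mathcal Y(V)\le1$.

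Suppose $c(L)=0$. Then $x$ and $y$ kill $L_1/L_{-1}$: otherwise both have image $L_0/L_{-1}$, and $1$ is an odd cut. By (C3) they also kill $L_4/L_2$. So all four hyperspecial lattices of the alcove are stable. They determine $L$, and there are finitely many possibilities for them.

### 6.2. The inductive step

Use the notation of §5. Define cuts of $L'$ for $0\le i\le g$ using $W_i'=L'_i/L'_{-i}$. The repetitions do not affect $c'=c(L')$. We prove the following.

**Claim.** *The pairs $(\alpha,\beta_{0,0})$ arising from chains $L\in\mathcal F$ with $c(L)\le c$ lie in a subvariety of $H\times\mathbb C$ of codimension at least $2+(c'-c)/2$.*

By Lemma 3, the Claim bounds this part of $\mathcal F$ by $2g'-1+(c-c')/2$. Adding the inductive bound $g'(g'-3)/2+c'/2$ for $L'$ gives the proposition.

We may multiply $\tilde x$ on both sides by fixed isometries of $V'$ that preserve $L'$. This changes $\alpha$ by a linear automorphism of $H$, and leaves $\beta$, the cuts and their parities unchanged. The relations of §5.1 derived from $\tilde y\tilde x=t$ persist. So we may assume that $x|_{V'}$ is monomial. Both $x$ and $y$ still kill every $L'_i/L'_{i-1}$.

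Call a cut $i$ of $L'$ *low* if $i<h_0$, *middle* if $h_0\le i<h_1$, and *high* if $i\ge h_1$.

Low and high cuts of $L'$ are cuts of $L$ of the same parity. For low cuts this holds because $W_i=W_i'$. For high cuts it holds for $L^0$: the planes $P$ and $Q$ contribute a four-dimensional space on which $x$ and $y$ have the same two-dimensional image. Scaling $P$ and $Q$ by inverse scalars degenerates $\tilde x$ to $x$, so it holds for $L$ by (C1).

**Case 1: there is no middle cut.** Then $c(L)\ge c'$, so it suffices to prove codimension at least two. Also $h_0>1$ and $h_1<g$, since otherwise $1$ or $g-1$ would be a middle cut.

If $q_0>0$, then $(\alpha_0,\alpha_0)=0$ is a nontrivial equation on $M_0$. If $q_0\le0$, then $\beta_{0,0}=0$.

If $q_1>g$, then $(\alpha_1,t\alpha_1)=0$ is a nontrivial equation on $M_1$. If $q_1\le g$, then $\beta_{0,0}=-(\alpha_0,\alpha_1)$.

These two equations give codimension two unless $q_0\le0$ and $q_1\le g$. In that remaining case we add the condition $\alpha\in E$ and apply Lemma 2.

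**Case 2: the middle cuts are $i_1<\dots<i_\nu$, with $\nu\ge1$.** By (C2) they give an $x$-stable decomposition
$$V'=U_0\perp\dots\perp U_\nu,$$
in increasing order of levels. Put $\dim U_l=2r_l$. Let $\pi_l=0$ if $x$ is proper on $U_l$, and $\pi_l=1$ otherwise. The cut $i_j$ has parity $\pi_0+\dots+\pi_{j-1}$. Since $g'$ is odd and $x$ is proper on $V'$,
$$r_l+\pi_l\ \text{ is odd for some } l.\tag{7}$$
The spaces $E\subset H$ decompose along the $U_l$. Let $\kappa_l$ be the codimension in the $l$-th summand, and let $\psi_l$ be the contribution of that summand to $(\alpha_0,\alpha_1)$.

*Step 1: the linear conditions.* Fix $l<\nu$ and put
$$B=(L'_g\cap U_l)/(L'_{-g}\cap U_l)=(M_1\cap U_l)/(M_{-1}\cap U_l).$$
Let $M\subset B$ be the image of $M_0\cap U_l$. The conditions defining $E$ on this summand are $\alpha_0\in M\cap xB$ and $y\alpha_1\in M$. Hence
$$\kappa_l=\big(\dim M-\dim(M\cap xB)\big)+\big(r_l-\dim(M\cap yB)\big).\tag{8}$$

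For $l=0$ we have $\dim M=r_0\pm(h_0-1)$, with the plus sign when $q_0>0$. Using (C3) for the other end, we obtain
$$\kappa_0\ge h_0-1,\qquad\kappa_\nu\ge g-h_1.\tag{9}$$

For $0<l<\nu$, the subspaces $M$, $xB$ and $yB$ are all Lagrangian. So (8) gives
$$\kappa_l\equiv r_l+\pi_l\pmod2.\tag{10}$$
For these $l$ we also have
$$\pi_l=1\ \Longrightarrow\ \psi_l\ne0\ \text{ on } E.\tag{11}$$
Indeed, the orthogonal complement of $\{v\in B:yv\in M\}$ is $xM$. It lies in $M\cap xB$ and has dimension $r_l-\dim(M\cap yB)$. If $\psi_l=0$, then $xM=M\cap xB$. Then $\kappa_l=r_l$ by (8), and $\pi_l=0$ by (10).

*Step 2: the middle cuts in $L$.* For $h_0\le i<h_1$ we have
$$L^0_i/L^0_{-i}=\mathbb Cf\oplus W_i'\oplus\mathbb Ce_0,$$
where $f\in P$ and $(f,e_0)=1$. On this space,
$$\tilde xf=0,\qquad\tilde xv=xv+(v,\eta_0)f\quad(v\in W_i'),\qquad\tilde xe_0=\alpha_0+\beta_{0,0}f.\tag{12}$$
Take $i=i_j$, and write $\alpha_0=xv$ in $W_i'$. Since $\eta_0=-y\alpha_1$, we get
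$$\tilde x(e_0-v)=s_jf,\qquad\text{where } s_j=\beta_{0,0}+\psi_0+\dots+\psi_{j-1}.$$
Suppose $s_j\ne0$. Then the image of $\tilde x$ is $\mathbb Cf\oplus xW_i'$. The image of $\tilde y$ has the same dimension and lies in $\mathbb Cf\oplus yW_i'$, so it equals that space. Thus $i_j$ is a cut of $L$, with parity opposite to its parity for $L'$.

*Step 3: counting.* Let $\lambda_0=1$ if the last low cut and $i_1$ have different parities for $L'$, and $\lambda_0=0$ otherwise. Define $\lambda_1$ in the same way from $i_\nu$ and the first high cut. If $h_0=1$, then $U_0=0$ and $\lambda_0=0$; the same holds at the other end. So (9) gives
$$\kappa_0\ge\lambda_0,\qquad\kappa_\nu\ge\lambda_1.$$

Divide the middle cuts into maximal runs of constant parity, and mark the first cut of each run. Consider the sequence of low cuts, marked cuts and high cuts, with the parities of the marked cuts reversed. It has $c'+2-2\lambda_0-2\lambda_1$ parity changes.

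Partition the pairs $(\alpha,\beta_{0,0})$ according to the set of marked cuts at which $s_j=0$. Consider one part, and let $z$ be the size of this set. Deleting a term of a sequence loses at most two changes. So Step 2 gives
$$c(L)\ge c'+2-2(\lambda_0+\lambda_1+z).\tag{13}$$
It therefore suffices to show that this part has codimension at least
$$\lambda_0+\lambda_1+z+1.\tag{14}$$

The $z$ equations $s_j=0$ define a subvariety of codimension $z$ in $E\times\mathbb C$. Indeed, the first determines $\beta_{0,0}$. The successive differences are quadratic forms in disjoint sets of variables, and they are nonzero by (11). So we have codimension at least $\sum_l\kappa_l+z$, and it remains to gain one.

*Step 4: the extra condition.* Choose $l$ as in (7). If $0<l<\nu$, then $\kappa_l\ge1$ by (10), and (14) follows.

Otherwise, by (C3), we may assume $l=0$. Then $U_0\neq0$, so $h_0\ge2$ and $\kappa_0\ge1$. We are done if $\kappa_0>\lambda_0$. So assume that $\kappa_0=\lambda_0=1$. By (9), $h_0=2$, and $q_0$ is $-1$ or $2$.

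*Suppose $q_0=-1$.* Since $\lambda_0=1$, the reversed parity of the first run equals the parity of the last low cut. Deleting its marked cut therefore loses no change. So (13) holds with $z$ counting only the later runs. By (4) we have the additional equation $\beta_{0,0}=0$. It is independent of the $z$ remaining equations, because $s_j-\beta_{0,0}$ is a nonzero form for each later marked cut, by (11). This gives (14).

*Suppose $q_0=2$.* Use the notation of Step 1 with $l=0$. Then $\dim M=r_0+1$, and $\kappa_0=1$ forces $xB,yB\subset M$. Since $r_0+\pi_0$ is odd, $xB\ne yB$. So $xB$ and $yB$ give the two isotropic lines of the plane $M/M^\perp=W_2'=W_1'$.

Both $x$ and $y$ vanish on this plane, since otherwise both would have image $L'_0/L'_{-1}$. Hence the last low cut is $0$, and $i_1>2$. Since $\lambda_0=1$, the reversed parity of $i_1$ is even.

As $\alpha$ ranges over $E$, the images of $\alpha_0$ and $\eta_0$ in $B$ range independently over $xB$ and $yB$. So $(\alpha_0,\eta_0)$ is a nonzero quadratic form involving only the variables of $U_0$. Where it vanishes, we have an additional independent equation, and (14) holds.

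Where it does not vanish, apply (12) with $i=2$. The images of $\tilde x$ and $\tilde y$ are $\mathbb Cf+\mathbb C\alpha_0$ and $\mathbb Cf+\mathbb C\eta_0$. These are distinct planes, so $2$ is an odd cut of $L$. Inserting it between $0$ and $i_1$ adds two changes to the sequence of Step 3. This improves (13) by two, so the codimension $\lambda_0+\lambda_1+z$ already obtained suffices.

This proves the Claim and Proposition 4. ∎

## 7. The vector coweights

Let $\mu=(1,0,\dots,0)$ in type $B_n$ or $D_n$. These cases are fully Hodge–Newton decomposable. By [GHN1], an admissible $w$ has $X_w(b)\neq\emptyset$ if and only if $w\in W_K\tau$ for a finite $\tau$-stable standard parabolic subgroup $W_K$. Equivalently, $w$ fixes a point of the closed base alcove. In that case $\dim X_w(b)=\ell(w)$.

The translations in $\operatorname{Adm}(\mu)$ have length $2n-1$ in type $B_n$ and $2n-2$ in type $D_n$, and they have no fixed point. In type $D_n$, an admissible element of length $2n-3$ is such a translation times a reflection. It has no fixed point either, because no coroot is parallel to a coordinate axis. This gives the upper bounds $2n-2$ and $2n-4$.

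For the lower bounds, take
$$w(z)=(z_1,\dots,z_{n-1},1-z_n)\quad\text{in type }B_n,$$
$$w(z)=(z_1,\dots,z_{n-2},1-z_{n-1},-z_n)\quad\text{in type }D_n.$$
The polytope $\operatorname{Conv}(W\mu)$ is the unit $\ell^1$-ball, and $w(z)-z$ lies in it at every vertex of the base alcove. So $w$ is admissible by (I), which here is the Main Theorem of [Sm2]. These elements fix $(\frac12,\dots,\frac12)$ and $(\frac12,\dots,\frac12,0)$ respectively. Counting separating root hyperplanes gives lengths $2n-2$ and $2n-4$. This completes the proof of Theorem B. ∎
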